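# A (7/6 + ε)-approximation for upper degree-constrained partial orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Upper Degree-Constrained Partial Orientation (UDPO), one orients as many edges of an undirected graph as possible, subject to upper bounds on the in-degree and out-degree of every vertex. We give a deterministic polynomial-time $(7/6+\varepsilon)$-approximation for arbitrary degree bounds, improving the ratio $5/4+\varepsilon$ of Cygan and Kociumaka. The algorithm repeats a local search with exchanges of constant size, each time biasing every edge against the direction it received in recent rounds. If some directions are forbidden, the same algorithm has ratio $6/5+\varepsilon$.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $m$ edges, with parallel edges allowed, and let $d^+,d^-:V\to\mathbb Z_{\ge0}$. Every edge has two *arcs*, one in each direction. We write $\bar a$ for the reverse of an arc $a$, and $\bar S=\{\bar a:a\in S\}$. A *solution* is a set of arcs that contains at most one arc of each edge, at most $d^+(v)$ arcs leaving each vertex $v$, and at most $d^-(v)$ arcs entering it. UDPO asks for a solution of maximum size, denoted OPT.

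**Previous results.** Gabow [1] introduced the problem, proved it MAXSNP-hard, and gave a $4/3$-approximation by LP rounding. He also showed that the natural LP relaxation has integrality gap at least $5/4$. Cygan and Kociumaka [2] obtained the ratio $5/4+\varepsilon$, using exchanges of logarithmic size and bounded pathwidth. To our knowledge, this is the best ratio previously known.

UDPO is a special case of 3-set packing, for which the best known ratio is $4/3+\varepsilon$ [3, 4]. Recent progress on set packing concerns the weighted problem [5] and the asymptotics for large set sizes [6].

**New results.**

**Theorem 1.** *For every fixed $\varepsilon>0$, UDPO has a deterministic $(7/6+\varepsilon)$-approximation algorithm running in time $m^{O(1/\varepsilon^3)}$.*

**Theorem 2.** *Suppose the input also specifies a set of allowed arcs, and solutions may use only these. This more general problem has a deterministic $(6/5+\varepsilon)$-approximation algorithm with the same running time.*

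Both ratios are below the integrality gap of the natural LP. When all degree bounds are 1, the problem in Theorem 2 includes finding a largest path-cycle cover without 2-cycles in a directed graph.

**The idea.** Compare a local optimum $F$ with an optimum $O$. With uniform weights, our main inequality says, up to an error $\varepsilon|O|$, that
$$7|F|\ \ge\ 6|O|+|F\cap O|-|F\cap\bar O| .$$
So $F$ can be bad only if it orients more edges against $O$ than in agreement with $O$. We do not know $O$, but we can discourage the search from repeatedly choosing the same directions. We prove a weighted version of the inequality. We then choose the weights round by round so that its correction terms are essentially nonnegative on average, for all $O$ simultaneously.

**Credit for ideas.** The view of degree capacities as slots comes from Gabow [1]. Cygan and Kociumaka [2] identified oppositely oriented common edges as the obstacle, and grouped common edges into paths. Lemma 5 is a variant of the computation-tree decomposition of Wang, Yu and Yu [5]; we prove the version we need. Lemma 4 is an elementary argument in the style of Blackwell approachability [7]. Penalizing features of earlier local optima is a familiar heuristic, as in guided local search [8].

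## 2. The algorithm

Assume that $1/\varepsilon\ge2$ is an integer and that $\mathrm{OPT}\ge1$. Put
$$L=2+12/\varepsilon,\qquad R=2\lceil 28L/\varepsilon\rceil,\qquad r=10LR=O(\varepsilon^{-3}).$$

Fix a reference arc for every edge. For a solution $S$, define $\chi(S)\in\{-1,0,1\}^E$ as follows: the entry of $e$ is $1$ if $S$ contains the reference arc of $e$, is $-1$ if $S$ contains its reverse, and is $0$ otherwise.

A *bias* is a vector $\theta\in[-1+\varepsilon,1-\varepsilon]^E$. It gives weight $6+\theta_e$ to the reference arc of $e$ and weight $6-\theta_e$ to its reverse. These weights $w$ satisfy
$$w(a)+w(\bar a)=12,\qquad 5+\varepsilon\le w(a)\le7-\varepsilon,\qquad w(S)=6|S|+\langle\theta,\chi(S)\rangle. \tag{1}$$
A solution $F$ is a *local optimum for $\theta$* if no solution $F'$ with $|F\triangle F'|\le r$ has $w(F')>w(F)$.

Let $g(u)=\max\{-1,\min\{1,2u\}\}$, $\eta=\varepsilon/(6m)$ and $T=\eta^{-2}$.

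> **Algorithm.** Set $u_0=0\in\mathbb R^E$. For $t=0,\dots,T-1$:
>
> 1. For each edge $e$, let $\theta_t(e)$ be a multiple of $\varepsilon$ in $[-1+\varepsilon,1-\varepsilon]$ nearest to $-g(u_t(e))$.
> 2. Starting from the empty solution, apply improving exchanges until a local optimum $F_t$ for $\theta_t$ is reached.
> 3. Set $u_{t+1}=(1-\eta)u_t+\eta\,\chi(F_t)$.
>
> Return a largest $F_t$.

Every improvement gains at least $\varepsilon$, so each round makes at most $7m/\varepsilon$ improvements. Each is found by enumeration in time $m^{O(r)}$. All numbers have polynomial bit length. This gives the stated running time.

The following inequality is proved in Sections 3 and 4.

**Proposition 3.** *If $F$ is a local optimum for a bias $\theta$, then every solution $O$ satisfies*
$$14|F|\ \ge\ (12-\varepsilon)|O|+\langle\theta,\chi(O)-\chi(F)\rangle+2\langle\chi(F),\chi(O)\rangle. \tag{2}$$

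The algorithm controls the last two terms on average.

**Lemma 4.** *For every solution $O$,*
$$\frac1T\sum_{t=0}^{T-1}\Big(\langle\theta_t,\chi(O)-\chi(F_t)\rangle+2\langle\chi(F_t),\chi(O)\rangle\Big)\ \ge\ -3\varepsilon\,\mathrm{OPT}.$$

*Proof.* We have $|\theta_t(e)+g(u_t(e))|\le\varepsilon$. Replacing $\theta_t$ by $-g(u_t)$ therefore changes each summand by at most $\varepsilon(|O|+|F_t|)\le2\varepsilon\,\mathrm{OPT}$. Make this replacement.

Fix an edge $e$. Write $z=\chi(O)_e$, $\sigma_t=\chi(F_t)_e$, and $u_t$ for $u_t(e)\in[-1,1]$. The contribution of $e$ in round $t$ is
$$g(u_t)(\sigma_t-z)+2\sigma_tz=\big(g(u_t)+2z\big)(\sigma_t-u_t)+\Big[g(u_t)u_t+z\big(2u_t-g(u_t)\big)\Big].$$
The square bracket is nonnegative. It equals $2u_t^2$ if $|u_t|\le1/2$, and otherwise it is at least $|u_t|-(2|u_t|-1)\ge0$.

Let $\Phi(u)=\int_0^u(g(x)+2z)\,dx$. Then $\Phi(0)=0$, $\Phi\ge-2$ on $[-1,1]$, and $\Phi'$ is 2-Lipschitz. Since $u_{t+1}-u_t=\eta(\sigma_t-u_t)$ has absolute value at most $2\eta$,
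$$\Phi(u_{t+1})-\Phi(u_t)\le\eta\big(g(u_t)+2z\big)(\sigma_t-u_t)+4\eta^2 .$$
Summing over $t$ shows that the average contribution of $e$ is at least $-2/(\eta T)-4\eta=-6\eta$. The sum over all edges is at least $-\varepsilon\ge-\varepsilon\,\mathrm{OPT}$. ∎

*Proof of Theorem 1.* Let $O$ be an optimum and average (2) over the rounds. Lemma 4 gives
$$14\max_t|F_t|\ge(12-4\varepsilon)\,\mathrm{OPT}.$$
The ratio is at most $7/(6-2\varepsilon)\le7/6+\varepsilon$. ∎

## 3. A certificate of local optimality

**Lemma 5** (cf. [5]). *Let $H$ be a finite bipartite multigraph of maximum degree at most 3, with sides $P$ and $Q$. Let $p:P\to\mathbb R_{\ge0}$ and $q:Q\to[0,7L]$. Suppose that*
$$p(X)+\varepsilon|X|\le q(N(X))\qquad\text{for all }X\subseteq P\text{ with }|X|\le R, \tag{3}$$
*where $N(X)$ is the set of neighbours of $X$. Then there are nonnegative numbers $\alpha_e$ for $e\in E(H)$, $\rho_x$ for $x\in P$, and $s_y$ for $y\in Q$, such that:*

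- **(C1)** $s_y+\sum_{e\ni y}\alpha_e\le q(y)$ *for every* $y\in Q$;
- **(C2)** $\rho_x+\sum_{e\ni x}\alpha_e=p(x)$ *for every* $x\in P$;
- **(C3)** $\rho_x\le\sum_{e'=xy',\ e'\ne e}s_{y'}$ *for every $x\in P$ and every edge $e$ at $x$.*

*Proof.* A *computation tree* is a finite tree with a homomorphism to $H$ that is injective on the edges at each copy of a vertex of $Q$, and bijective on the edges at each copy of a vertex of $P$. Copies inherit the weights $p$ and $q$. The *gain* of the tree is its total $p$-weight minus its total $q$-weight. We first show that every computation tree $\mathcal T$ has gain at most 0.

Let $Y$ be a set of at most $R$ of the $P$-nodes of $\mathcal T$. Let $n(x)$ count the copies of $x$ in $Y$, and put $X_i=\{x:n(x)\ge i\}$. For an edge $e=xy$, distinct copies of $x$ have distinct neighbours along copies of $e$. So $N_{\mathcal T}(Y)$ contains at least $\max_{x\sim y}n(x)$ copies of $y$. By (3),
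$$p(Y)+\varepsilon|Y|=\sum_{i\ge1}\big(p(X_i)+\varepsilon|X_i|\big)\le\sum_{i\ge1}q(N(X_i))\le q(N_{\mathcal T}(Y)). \tag{4}$$

Let $n$ be the number of $P$-nodes of $\mathcal T$. The case $n=0$ is trivial, and otherwise $\mathcal T$ has at most $4n$ nodes. Root it at a leaf, and repeatedly cut off a minimal rooted subtree with at least $R/2$ nodes. Every node has at most two children, so all resulting pieces have at most $R$ nodes. At most $8n/R$ edges are cut.

Apply (4) to the $P$-nodes of each piece and add the inequalities. Each cut edge causes at most one extra count of a $Q$-node. Hence the gain of $\mathcal T$ is at most $7L\cdot8n/R-\varepsilon n\le0$.

Now put $\alpha_e^0=0$ and, for $e=xy$, define
$$\alpha_e^{i+1}=\max\Big\{0,\ p(x)-\sum_{e'=xy',\ e'\ne e}\Big(q(y')-\sum_{e''\ni y',\ e''\ne e'}\alpha^i_{e''}\Big)\Big\}.$$
By induction, $\alpha_e^i$ is nondecreasing in $i$. Also by induction, it is the gain of a possibly empty branch attached to a copy of $y$ through $e$, not counting that copy. Thus $\sum_{e\ni y}\alpha_e^i-q(y)$ is the gain of a computation tree, and is at most 0.

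The limits $\alpha_e$ therefore exist, and $s_y:=q(y)-\sum_{e\ni y}\alpha_e$ is nonnegative. In the limit, the recurrence gives, for every edge $e$ at $x$,
$$p(x)-\sum_{e'\ni x}\alpha_{e'}\le\sum_{e'=xy',\ e'\ne e}s_{y'} .$$
Wherever the left side is negative, decrease the values $\alpha$ at $x$ until it is zero, leaving $s$ unchanged. Let $\rho_x$ be the resulting left side. ∎

## 4. Proof of Proposition 3

Fix $\theta$ and $F$. Call an arc $a$ *shared* if $a\in F$, *opposite* if $\bar a\in F$, and *new* otherwise. Define
$$\operatorname{val}(a)=w(a)-\varepsilon+\begin{cases}8&\text{if $a$ is shared},\\ 6&\text{if $a$ is new},\\ 4&\text{if $a$ is opposite}.\end{cases}$$
The product $\langle\chi(F),\chi(O)\rangle$ is the number of shared arcs of $O$ minus the number of opposite ones. So (2) is equivalent to
$$\Delta:=w(F)+8|F|-\operatorname{val}(O)\ge0 .$$
It suffices to prove this for a solution $O$ that **maximizes $\operatorname{val}(O)$**. Fix such an $O$.

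From now on, shared, opposite and new arcs are arcs of $O$. An arc of $F$ is *old* if $O$ does not use its edge. Thus $F$ consists of the shared arcs, the reverses of the opposite arcs, and the old arcs.

**Lemma 6.** *Consider directed trails made of opposite and new arcs, with no two new arcs consecutive (cyclically, for a closed trail). There is no such closed trail. Such a trail whose first and last arcs are opposite has at most $L$ arcs.*

*Proof.* By (1), reversing an opposite arc changes its value by at least $2+2\varepsilon$. Reversing a new arc changes its value by at least $-2+2\varepsilon$.

A closed trail of this kind has at least as many opposite arcs as new arcs. Reversing it preserves all degrees and increases $\operatorname{val}(O)$, a contradiction.

For an open trail with $n\ge2$ arcs, delete the first and last arcs and reverse the others. No in-degree or out-degree increases. The deleted arcs have total value at most 22. Among the reversed arcs, the new ones outnumber the opposite ones by at most one. Maximality of $\operatorname{val}(O)$ gives $2\varepsilon(n-2)-24\le0$. ∎

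### 4.1 Blocks, links and chains

At each vertex, form as many disjoint pairs as possible, each consisting of an entering and a leaving opposite arc. This decomposes the opposite arcs into directed trails, called *blocks*. By Lemma 6 no block is closed, so each has a tail end and a head end. At any one vertex, the block ends are all heads or all tails.

Give each vertex $v$ a set of $d^+(v)$ *out-slots* and $d^-(v)$ *in-slots*. To *place* a solution is to assign to each arc an out-slot at its tail and an in-slot at its head, using no slot twice. Place $F$ arbitrarily. Then place $O$ so that:

- each shared arc has the same slots in both placements;
- if $o,o'$ are paired at $v$, then $o$ uses the slot of $\bar o'$ at $v$, and $o'$ uses the slot of $\bar o$ at $v$.

These rules prescribe distinct slots, so they extend to a placement of $O$. A slot is *free* if $F$ does not use it.

Consider a block end at a vertex $v$, with end arc $o$. Its *$O$-slot* is the slot of $o$ at $v$, and its *$F$-slot* is the slot of $\bar o$ at $v$. At a head end these are an in-slot and an out-slot respectively; at a tail end it is the other way round. Hence no slot is both the $O$-slot of one end and the $F$-slot of another. It follows that:

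- the $O$-slot of an end is free or holds an old arc;
- the $F$-slot of an end holds a new arc or no arc of $O$.

A *link* is a new arc $a$ both of whose slots are $F$-slots of block ends. It runs from a head end to a tail end. Its reverse $\bar a$, which belongs to neither $F$ nor $O$, fits into the $O$-slots of those two ends. These slots are not both free, since otherwise $\bar a$ could be added to $F$. Call the link *loose* if exactly one of them is free.

Join blocks along loose links, and call the resulting maximal trails *chains*. A single block can be a chain. By Lemma 6, each chain has two ends and at most $L$ arcs.

A *helper* is one of the following:

- a new arc with one free slot, whose other slot holds an old arc;
- the reverse of a loose link, placed in the two $O$-slots just described.

Every helper has one free slot and shares its other slot with an old arc. Distinct helpers use distinct slots and distinct edges, and $F$ uses none of these edges.

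An old arc is *weak* if it shares a slot with a helper, and *strong* otherwise. A weak arc $f$ has exactly one helper $h(f)$, because replacing it by two helpers would increase the weight. Replacing $f$ by $h(f)$ is feasible, so
$$\omega(f):=w(f)-w(h(f))\in[0,2].$$

### 4.2 The comparison graph

Call a new arc *plain* if it is neither a helper nor a loose link. Let $P$ consist of the plain arcs and the chains. Let $Q$ consist of the strong arcs and one vertex $K^*$ for each chain $K$.

Each $x\in P$ has two *outer slots*. For a plain arc these are its own slots, and for a chain they are the $O$-slots of its two ends. All outer slots are distinct, and no helper uses one.

Define a bipartite multigraph $H$ on $P\cup Q$ with the following edges:

- an edge $KK^*$ for each chain $K$;
- an edge $xf$ for each outer slot of $x$ that holds a strong arc $f$;
- an edge $aK^*$ for each slot of a plain arc $a$ that is the $F$-slot of an end of $K$.

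Every outer slot that gives no edge is free or holds a weak arc. The maximum degree of $H$ is at most 3.

For $x\in P$, let $b(x)$ be the number of its outer slots that hold weak arcs, and let $\lambda(x)\le2b(x)$ be the sum of $\omega$ over those arcs.

For a chain $K$, let $j(K)$ be its number of opposite arcs and $\ell(K)\le j(K)-1$ its number of links. Let $\mu(K)\le2\ell(K)$ be the sum of $\omega(f)$ over the weak arcs $f$ whose helpers are reverses of links of $K$.

For plain arcs $a$, strong arcs $f$ and chains $K$, put
$$\begin{aligned}p(a)&=w(a)-\lambda(a)-\varepsilon,& q(f)&=w(f),\\ p(K)&=w(K)-\lambda(K)-\mu(K)-\varepsilon,\qquad& q(K^*)&=w(\bar K).\end{aligned}$$
Then $p(a)\ge5-2b(a)>0$ and $p(K)\ge5j(K)+3\ell(K)-4>0$. Also $0\le q\le7L$.

**Lemma 7.** *The graph $H$ satisfies (3).*

*Proof.* Let $X\subseteq P$ with $|X|\le R$. Modify $F$ in three steps.

1. Replace by its helper every weak arc counted in $\lambda(x)$ or $\mu(x)$ for some $x\in X$.
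2. Delete the strong arcs in $N(X)$. For each $K^*\in N(X)$, delete all arcs of $\bar K$ that are present.
3. Insert all arcs of the members of $X$, placed as in $O$.

The first two steps preserve feasibility. After them, every outer slot of a member of $X$ is empty, since its occupant has been removed and no helper uses it.

Let $K\in X$ be a chain. After Step 1, all non-outer slots used by $K$ hold arcs of $\bar K$. Step 2 removes these arcs, because $K^*\in N(X)$. So Step 3 uses only empty slots and unused edges, and the result is a solution.

At most $10L|X|\le r$ arcs change, and the weight changes by at least $p(X)+\varepsilon|X|-q(N(X))$. Local optimality gives (3). ∎

In particular, no vertex of $P$ is isolated. Fix $\alpha,\rho,s$ as in Lemma 5.

### 4.3 Accounting

For a chain $K$, define
$$c(K)=4j(K)+2b(K)-\mu(K).$$
Each $f\in F$ contributes $w(f)+8$ to $\Delta$, and each $a\in O$ contributes $-\operatorname{val}(a)$. Group these contributions as follows.

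- A shared arc contributes $\varepsilon\ge0$ in total.
- A strong arc $f$ contributes $q(f)+8$.
- A plain arc $a$ contributes $-p(a)-\lambda(a)-6$.
- A weak arc $f$ contributes $(\omega(f)+2)+(w(h(f))+6)$. If $h(f)\in O$, the second term covers $\operatorname{val}(h(f))$. Otherwise, give the second term to the chain containing the reverse of $h(f)$.
- A chain $K$, together with the reverses of its opposite arcs and the terms just given to it, contributes at least
$$w(\bar K)-w(K)+4j(K)+\varepsilon=q(K^*)-p(K)-\lambda(K)-\mu(K)+4j(K).$$

A weak arc occupies at most one outer slot, since it shares one of its two slots with its helper. So the terms $\omega(f)+2$ sum to at least $\sum_{x\in P}(\lambda(x)+2b(x))$.

By (C1) and (C2), $q(Q)-p(P)\ge\sum_y s_y-\sum_x\rho_x$. Adding everything gives
$$\Delta\ \ge\ \sum_{f\text{ strong}}(8+s_f)\ -\sum_{a\text{ plain}}\big(6-2b(a)+\rho_a\big)\ +\sum_{K}\big(c(K)+s_{K^*}-\rho_K\big). \tag{5}$$

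We need two facts about a chain $K$; we drop the argument $K$ from its parameters. First, $c\ge4j+2b-2\ell\ge2j+2+2b$. So $c\ge8$ except in the following cases:

- **(S1)** $j=1$, $b=0$, $c=4$;
- **(S2)** $j=1$, $b=1$, $c=6$;
- **(S3)** $j=2$, $\ell=1$, $b=0$, $6\le c<8$.

Second,
$$q(K^*)-p(K)\le c-2. \tag{6}$$
Indeed, each opposite arc $o$ has $w(\bar o)-w(o)\le2-2\varepsilon$. For a link $a$ of $K$ with $\bar a=h(f)$, (1) gives
$$w(\bar a)-w(a)+\omega(f)=2w(f)-12-\omega(f)\le2-\omega(f).$$
Therefore $q(K^*)-p(K)\le2j+2\ell-\mu+2b\le c-2$.

### 4.4 Paying for the plain arcs

We show that the right side of (5) is nonnegative by redistributing its terms. Each plain arc $a$ needs to receive $6-2b(a)+\rho_a$.

Each strong arc $f$ sends $4+s_f/2$ along each of its at most two edges in $H$. What the plain arcs still need is paid by chain ends, as follows.

**Plain arcs of degree 1.** By (C3), $\rho_a=0$. By (C2), the edge at $a$ has $\alpha=p(a)\ge5-2b(a)$.

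- If the neighbour is a strong arc, then $b(a)=1$, since otherwise $a$ would be a helper. So $a$ needs 4, which it receives.
- If the edge comes from a chain end, that end pays $6-2b(a)$.

**Plain arcs of degree 2.** Here $b(a)=0$. By (C3), $\rho_a$ is at most the $s$-value of either neighbour.

- With two edges to strong arcs, $a$ receives at least $8+\rho_a$.
- With one edge to a strong arc, $a$ receives at least $4+\rho_a/2$ from it. The chain end on the other side pays $2+\rho_a/2$.
- Otherwise $a$ is a link between two chain ends. It is not loose, so neither end has a free $O$-slot. Let $s,\alpha$ and $s',\alpha'$ be the values on its two sides.
  - If $s+\alpha>2$ and $s'+\alpha'>2$, each end pays $3+\rho_a/2$.
  - Otherwise, say $s+\alpha\le2$. Then $\rho_a\le2$ and $\alpha'=p(a)-\rho_a-\alpha\ge3$. The first end pays $2+\rho_a/2$, and the second pays $4+\rho_a/2$.

All plain arcs are now paid for.

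Consider an end of a chain $K$. Write $s=s_{K^*}$, let $D$ be the payment of the end, and let $\alpha$ be the value on the edge arising from its $F$-slot. If there is no such edge, put $D=\alpha=0$. The rules above give the end one of four *types* $\tau$.

| $\tau$ | Payment $D$ | Further properties |
|---|---|---|
| 0 | $0$ or $2+\rho_a/2$ | None needed. |
| 1 | $3+\rho_a/2$ | $s+\alpha>2$, and the $O$-slot is not free. |
| 2 | $4$, or $4+\rho_a/2\le5$ | $\alpha\ge3$. If the $O$-slot is free, then $D=4$. |
| 4 | $6$ | $\alpha\ge5$. The new arc in the $F$-slot has its other slot free. |

Since $\rho_a\le\min\{s,7\}$, every end satisfies
$$D\le2+\tau+s/2,\qquad D\le6.5,\qquad\text{and}\quad D\le6\ \text{ unless }\tau=1\text{ and }s>6. \tag{7}$$

### 4.5 Every chain can pay

Fix a chain $K$, and write $s=s_{K^*}$ and $\rho=\rho_K$. Its ends have payments $D_1,D_2$, types $\tau_1,\tau_2$, and values $\alpha_1,\alpha_2$. Let $\alpha_0$ be the value on the edge $KK^*$. By (C1),
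$$s+\alpha_0+\alpha_1+\alpha_2\le q(K^*). \tag{8}$$

Suppose $K$ has $\delta\in\{0,1,2\}$ edges to strong arcs, whose $s$-values are $s_1,\dots,s_\delta$. Each of these is at most 7. Including what it receives, $K$ has the budget
$$B=c+s-\rho+\sum_{i=1}^{\delta}(4+s_i/2).$$
It remains to prove that $D_1+D_2\le B$.

**Case $\delta=2$.** By (C3), $\rho\le s+\min\{s_1,s_2\}$, so $B\ge c+8$. By (7), this suffices if $c\ge6$ or $s\le6$.

Otherwise (S1) holds and $s>6$. Then $\rho\le p(K)\le7$, and (C3) gives $\rho\le s_1+s_2$. Hence $B\ge12+s-\rho/2>13$, which suffices.

**Case $\delta=1$.** By (C3), $\rho\le\min\{s,s_1\}\le7$. Thus
$$B\ \ge\ c+4+s-\rho/2\ \ge\ c+4+s/2. \tag{9}$$
If $c\ge8$, this suffices by (7).

*Suppose (S2) or (S3) holds.* Order the ends so that $\tau_1\ge\tau_2$.

- If $\tau_1\le1$, then $D_1+D_2\le6+s$, while $B\ge6.5+s$.
- If $\tau_1\ge2$ and $\tau_2\le2$, then $D_1+D_2\le6+(4+s/2)\le B$.
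- The case $\tau_1=\tau_2=4$ is impossible. Remove from $F$ the reverses of the $j\le2$ opposite arcs of $K$. Insert the two new arcs at its ends and, in case (S3), its link. All their slots are available, and the gain is at least $5(j+1)-7j>0$. This contradicts local optimality.

*Suppose (S1) holds.* Then $p(K)+q(K^*)\le12$. Since $\rho\le p(K)$ and $\rho\le s\le q(K^*)$, we get $\rho\le6$. By (9),
$$B\ge\max\{5+s,\ 8+s/2\}.$$
As $b=0$ and $\delta=1$, one end, say the first, has a free $O$-slot. Thus $\tau_1\ne1$. Also, (8) gives $s+\alpha_1+\alpha_2\le7$.

- If $\tau_1=0$, the total payment is at most $5+s$ when $\tau_2\le1$, and at most $8+s/2$ when $\tau_2\ge2$.
- If $\tau_1=2$, then $D_1=4$ and $\alpha_2\le4$. So $\tau_2\le2$, and the total is at most $8+s/2$.
- If $\tau_1=4$, then $s+\alpha_2\le2$. So $\tau_2=0$, and the total is at most $8+s/2$.

**Case $\delta=0$.** Now (C3) gives $\rho=0$, so $\alpha_0=p(K)$ and $B=c+s$. By (6) and (8),
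$$s+\alpha_1+\alpha_2\le c-2. \tag{10}$$
By (7), it suffices to show that $\tau_1+\tau_2\le c-4$.

If $c=4$, then (10) forces both types to be 0. So assume $c\ge6$ and $\tau_1+\tau_2>2$, with $\tau_1\ge\tau_2$. In particular, $\tau_1\ge2$.

If $\tau_2\ge1$, the table gives $\alpha_1\ge\tau_1+1$ and $s+\alpha_2\ge\tau_2+1$. The claim then follows from (10).

The only remaining pair is $(\tau_1,\tau_2)=(4,0)$. Then (10) gives $c\ge7$, and we are done unless (S3) holds. In case (S3), $K$ consists of an opposite arc $o$, a loose link $a$, and an opposite arc $o'$. Both outer slots of $K$ are free, because $b=\delta=0$. Since $a$ is loose, one of $o,o'$ has both of its slots free. Replace $\bar o$ and $\bar o'$ in $F$ by that arc, the link $a$, and the new arc at the end of type 4. This is feasible and gains at least $15-14>0$, contradicting local optimality.

Every chain can therefore make its payments, and (5) gives $\Delta\ge0$. This proves Proposition 3 and completes the proof of Theorem 1. ∎

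## 5. Forbidden directions: proof of Theorem 2

Run the same algorithm, considering only solutions made of allowed arcs. We show that every local optimum $F$ and every solution $O$ satisfy
$$12|F|\ \ge\ (10-\varepsilon)|O|+\langle\theta,\chi(O)-\chi(F)\rangle+2\langle\chi(F),\chi(O)\rangle. \tag{11}$$
Lemma 4 then gives the ratio $12/(10-4\varepsilon)\le6/5+\varepsilon$.

In the definition of $\operatorname{val}$, replace the constants $8,6,4$ by $6,4,2$. Then (11) says that $\Delta':=w(F)+6|F|-\operatorname{val}(O)\ge0$. Again choose $O$ to maximize $\operatorname{val}$.

Follow Sections 4.1 and 4.2, but declare no link loose. Then chains are blocks, $\mu=0$, and all helpers belong to $O$. Lemma 6 is needed only for trails of opposite arcs. Their reverses lie in $F$ and are allowed, so its proof applies. Lemma 7 inserts only arcs of $O$, so it also remains valid.

Inequality (6) holds with $c=4j+2b$, which is even. The accounting of Section 4.3 gives
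$$\Delta'\ \ge\ \sum_{f\text{ strong}}(6+s_f)\ -\sum_{a\text{ plain}}\big(4-2b(a)+\rho_a\big)\ +\sum_K\big(c(K)+s_{K^*}-\rho_K\big).$$

Each strong arc now sends $3+s_f/2$ along each of its edges. A chain end pays $2+\rho_a/2$ to an adjacent plain arc of degree 2, and $4-2b(a)$ to one of degree 1. A plain arc of degree 1 with a strong neighbour has $b(a)=1$ and needs only 2. So all plain arcs are paid for.

Call an end *heavy* if it pays for a plain arc of degree 1 with $b(a)=0$. A heavy end pays 4 and has $\alpha\ge5$. Every other end pays at most $2+\min\{s,7\}/2$. Thus a chain with zero, one or two heavy ends pays at most
$$4+s,\qquad 6+s/2,\qquad 8,$$
respectively. In the notation of Section 4.5, its budget is
$$B=c+s-\rho+\sum_{i=1}^{\delta}(3+s_i/2).$$
We use the bounds on $\rho$ derived there.

- **$\delta=0$.** Here $B=c+s\ge4+s$. If some end is heavy, (10) gives $c\ge7$. Hence $c\ge8$, which suffices.
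- **$\delta=1$.** Here $B\ge c+3+s-\rho/2$, with $\rho\le\min\{s,7\}$. If $c\ge6$, then $B\ge\max\{5.5+s,\ 9+s/2\}$, which suffices. If $c=4$, then $\rho\le6$, so $B\ge\max\{4+s,\ 7+s/2\}$. This suffices because (8) allows at most one heavy end.
- **$\delta=2$.** Here $B\ge c+6$. The total payment is at most 11, and at most 10 if $s\le6$. Only the case $c=4$, $s>6$ remains, and there $B\ge10+s-\rho/2>11$.

Hence $\Delta'\ge0$, which proves (11) and Theorem 2. ∎
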